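\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\FKM}{\mathrm{FKM}}
\newcommand{\EBZ}{\mathrm{EBZ}}
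\newcommand{\WZ}{S_{\mathrm{WZ}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hom}{Hom}

\title[Wess--Zumino amplitudes and Berry phases]{Wess--Zumino amplitudes and Berry phases: \\ A short proof by projection of trial vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monaco and Tauber showed that, for a loop of projectors $P(k)$, the Wess--Zumino amplitude of the field $\exp(2\pi\iu t P(k))$ is the Berry phase of the loop, and that under odd time-reversal symmetry the distinguished square roots of these two phases also agree. Their theorem identifies two formulas for the Fu--Kane--Mele invariant.

We give a short proof of both statements at once. By a dimension count, a generic set of trial vectors has linearly independent projections at every point of the loop. Joining the vectors to their projections by straight lines yields a Bloch frame together with an extension of it to the disk, both compatible with time reversal. The theorem then follows from Stokes' formula.
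\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The occupied states of a $2$-dimensional insulator are described by a family of projectors $P(\bk)$ over the Brillouin torus. Under odd time-reversal symmetry such a family carries the Fu--Kane--Mele invariant $\FKM \in \Z_2$ \cite{KaneMele, FuKane}, which is the obstruction to a global symmetric Bloch frame \cite{FMP}. It can be computed on the effective Brillouin zone $\EBZ = [0,\pi] \times \T$, a cylinder bounded by the loops $\T_a = \{a\} \times \T$, $a \in \{0,\pi\}$.

One formula uses the Berry curvature $\F$ and the Berry connection $\A$ of symmetric frames on the two loops. It states that $\FKM$ is the parity of the integer
\begin{equation} \label{eq:delta}
\delta := \frac{1}{2\pi} \left( \oint_{\T_\pi} \A - \oint_{\T_0} \A - \int_{\EBZ} \F \right),
\end{equation}
see \cite{FuKane, CMT}. Another comes from the work of Carpentier, Delplace, Fruchart, Gaw\c{e}dzki and Tauber on square roots of Wess--Zumino amplitudes \cite{CDFGT, Gaw15}. In the form given in \cite{MT}, it states that $(-1)^{\FKM}$ equals
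\begin{equation} \label{eq:K}
\mathcal{K} := \frac{\sqrt{\exp(\iu \WZ[\phi_\pi])}}{\sqrt{\exp(\iu \WZ[\phi_0])}} \, \exp\left( \frac{\iu}{24\pi} \int_{S^1 \times \EBZ} \Tr\left\{ (\Phi^{-1} \di \Phi)^3 \right\} \right),
\end{equation}
where $\Phi(t,\bk) = \exp(2\pi\iu t P(\bk))$ and $\phi_a$ is the restriction of $\Phi$ to $S^1 \times \T_a$.

Monaco and Tauber \cite{MT} matched these formulas term by term. Their main theorem consists of the identity
\begin{equation} \label{eq:intro}
\sqrt{\exp(\iu \WZ[\phi_a])} = \sqrt{\exp\left( -\iu \oint_{\T_a} \A \right)}
\end{equation}
and of its version without square roots, which needs no symmetry. They use parallel transport to write $\phi_a$ as a conjugate of a $k$-independent field, and then apply an equivariant adjoint Polyakov--Wiegmann formula. That formula is obtained from the homotopy invariance of a Polyakov--Wiegmann functional and from the classification of equivariant maps $\T^2 \to U(N)$ up to homotopy.

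The purpose of this note is to prove the same theorem without any of these steps. It is remarked in \cite[Sec.~2.4]{MT} that $\phi_a$ extends to the solid torus, but no extension is used there. We write one down, and its Wess--Zumino action turns out to be exactly $-\oint \A$ for a frame produced along with it. The only non-explicit step is the choice of one constant $N \times m$ matrix outside a set of measure zero, where $m$ is the rank of $P$.

The ingredients are familiar. Expressing the Berry phase as a flux through a spanning surface goes back to Berry \cite{Berry}. The formula for the Wess--Zumino form in Lemma~\ref{lem:form} is the one used in \cite{MT} for the bulk term of \eqref{eq:K}; see also \cite{Shiozaki} for a correspondence between Wess--Zumino and Chern--Simons terms through suspension. Projecting trial vectors and orthonormalizing them is the projection method for Wannier functions \cite{MV}, and Soluyanov and Vanderbilt \cite{SV} observed that Kramers pairs of trial vectors give a symmetric frame whenever the method succeeds. Contracting a loop along straight lines towards a generic point is a standard device, used for Bloch frames in \cite{GLS, CHP}. What we add is the observation that on a loop the projection method succeeds generically, even within Kramers pairs, and that it then provides the equivariant extension needed for \eqref{eq:intro}.

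Section~\ref{sec:def} fixes the definitions and states the results. Section~\ref{sec:frames} constructs the frame on the disk, and Section~\ref{sec:proof} deduces the main theorem. Section~\ref{sec:concl} comments on the scope of the argument. References to numbered statements of \cite{MT} follow its second arXiv version.

\section{Definitions and main results} \label{sec:def}

Let $\T = \R/2\pi\Z$ and $S^1 = \R/\Z$. We identify $\T$ with the boundary of the closed unit disk $\D \subset \C$ through $k \mapsto \eu^{\iu k}$. Throughout, $P(k)$, $k \in \T$, is a smooth family of orthogonal projectors of rank $m$ on $\Hi = \C^N$. We take $m \ge 1$, since everything is trivial for $m = 0$. The family is \emph{time-reversal symmetric}, or just \emph{symmetric}, if
\[ P(-k) = \theta \, P(k) \, \theta^{-1} \]
for an antiunitary operator $\theta$ on $\Hi$ with $\theta^2 = -\Id$.

In the symmetric case $\theta$ preserves $\Ran P(0)$, so $m$ is even. Let $\theta_0$ be the antiunitary operator on $\C^m$ that acts on the standard basis by $\theta_0 u_{2j-1} = u_{2j}$ and $\theta_0 u_{2j} = -u_{2j-1}$. Since $\theta_0^2 = -\Id$, we have Kramers' orthogonality
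\begin{equation} \label{eq:Kramers}
\langle \theta_0 v, v \rangle = 0, \qquad v \in \C^m.
\end{equation}
For a linear map between any two of the spaces $\C^m$ and $\Hi$, we denote by $\Theta$ conjugation with the corresponding antiunitaries. Thus $\Theta(g) = \theta g \theta^{-1}$ for $g \colon \Hi \to \Hi$, and $\Theta(X) = \theta X \theta_0^{-1}$ for $X \colon \C^m \to \Hi$. The operation $\Theta$ is antilinear, and it respects products, adjoints and real powers of positive definite matrices.

\subsection{Bloch frames and Berry phases}

We regard a frame as the matrix that has the frame vectors as its columns.

\begin{definition}[Bloch frame, Berry connection and curvature]
A \emph{Bloch frame} for a smooth family $P$ of rank-$m$ projectors on a manifold is a smooth $\Hom(\C^m,\Hi)$-valued map $E$ with $E^*E = \Id$ and $EE^* = P$. A Bloch frame on $\T$ is \emph{symmetric} if $E(-k) = \Theta(E(k))$. The \emph{Berry connection} of $E$ and the \emph{Berry curvature} of $P$ are
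\[ \A := -\iu \tr\{ E^* \di E \}, \qquad \F := -\iu \Tr\{ P (\di P)^2 \}. \]
\end{definition}

Differentiating $PE = E$ gives $(\di P) E = (\Id - P) \, \di E$, and hence
\[ \Tr\{ P (\di P)^2 \} = \tr\{ \di E^* (\Id - P) \, \di E \} = \tr\{ \di E^* \, \di E \} + \tr\{ (E^* \di E)^2 \}. \]
The square of a matrix-valued $1$-form is traceless, so we recover the usual relation $\F = \di \A$.

Replacing a frame $E$ on $\T$ by $Eu$, with $u \colon \T \to U(m)$, changes $\oint_\T \A$ by $2\pi$ times the winding number of $\det u$. If both frames are symmetric, then $u(-k) = \Theta(u(k))$. In that case $\det u(-k) = \overline{\det u(k)}$, while $u(0)$ and $u(\pi)$ are symplectic and have determinant $1$, so the winding number is even. The following quantities therefore do not depend on the frame.

\begin{definition}[Berry phase and its square root]
The \emph{Berry phase} of $P$ is $\exp(-\iu \oint_\T \A)$. If $P$ is symmetric, its \emph{square root} is $\exp(-\frac{\iu}{2} \oint_\T \A)$, computed in a symmetric frame.
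\end{definition}

\subsection{Wess--Zumino amplitudes}

Let $\chi := \frac{1}{12\pi} \Tr\{ (g^{-1} \di g)^3 \}$, a closed $3$-form on $U(N)$. As in \cite{MT}, the torus $S^1 \times \T$ is oriented by $\di t \wedge \di k$. It is then the oriented boundary of the solid torus $S^1 \times \D$, if the latter is oriented by
\begin{equation} \label{eq:orient}
\di r \wedge \di t \wedge \di k = - \di t \wedge \di r \wedge \di k, \qquad z = r \eu^{\iu k} \in \D.
\end{equation}

\begin{definition}[Wess--Zumino amplitude and its square root] \label{def:WZ}
Let $g \colon S^1 \times \T \to U(N)$ be a smooth field whose determinant does not wind along $\T$. Its \emph{Wess--Zumino amplitude} is
\[ \exp(\iu \WZ[g]) := \exp\left( \iu \int_{S^1 \times \D} \widetilde{g}^* \chi \right), \]
where $\widetilde{g} \colon S^1 \times \D \to U(N)$ is a smooth extension of $g$. The field is \emph{equivariant} if $g(-t,-k) = \Theta(g(t,k))$, and an extension is \emph{equivariant} if $\widetilde{g}(-t,\overline{z}) = \Theta(\widetilde{g}(t,z))$. For an equivariant field one sets
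\[ \sqrt{\exp(\iu \WZ[g])} := \exp\left( \frac{\iu}{2} \int_{S^1 \times \D} \widetilde{g}^* \chi \right), \]
where $\widetilde{g}$ is an equivariant extension.
\end{definition}

This definition presupposes two known facts. First, the periods of $\chi$ lie in $2\pi\Z$, so the amplitude does not depend on the extension, nor on the $3$-manifold that carries it \cite{Witten}. Second, for $g$ as above, the integrals of $\widetilde{g}^*\chi$ for any two equivariant extensions to $S^1 \times \D$ differ by an element of $4\pi\Z$; this is contained in \cite[Prop.~1]{Gaw15}, which builds on \cite{CDFGT}. The same facts are quoted in \cite{MT}, and they serve only to give the statement of the theorem its meaning. We do not quote the existence of extensions or of frames, as both will be constructed.

\begin{remark}[Other $3$-manifolds]
The wording of \cite[Defs.~2.9 and 2.10]{MT} allows equivariant extensions to arbitrary $3$-manifolds with involution. Our extension is one of these, so nothing is lost by working on the solid torus, which is the setting of \cite[Prop.~1]{Gaw15}. Some restriction on the extensions must in any case be understood. On the span of a Kramers pair, the map $x \mapsto \iu x$ from $SU(2)$ to $U(2)$ is equivariant for the involution $x \mapsto -x$, and $\chi$ has integral $\pm 2\pi$ over it. Adding it to an extension as a separate component would reverse the sign of the square root.
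\end{remark}

We need one computation with $\chi$; compare \cite[proofs of Prop.~2.8 and Thm.~2.12]{MT}.

\begin{lemma} \label{lem:form}
Let $Q$ be a smooth family of orthogonal projectors on a manifold $\Sigma$, with Berry curvature $\F$. The map $\Phi = \exp(2\pi\iu t Q) \colon S^1 \times \Sigma \to U(N)$ satisfies
\[ \Phi^* \chi = (1 - \cos 2\pi t) \, \di t \wedge \F. \]
\end{lemma}

\begin{proof}
With $\lambda = \eu^{2\pi\iu t}$ we have $\Phi = \Id + (\lambda - 1) Q$, so
\[ \Phi^{-1} \di \Phi = 2\pi\iu \, Q \, \di t + B, \qquad B := (\lambda - 1) \, \Phi^{-1} \di Q. \]
Since $Q^2 = Q$, the form $\di Q$ is off-diagonal with respect to $\Ran Q \oplus \ker Q$. So is $B$, whose two blocks are those of $\di Q$ multiplied by $1 - \overline{\lambda}$ and by $\lambda - 1$. It follows that $\Tr\{B^3\} = 0$ and $B^2 = -2(1 - \cos 2\pi t) (\di Q)^2$. By cyclicity of the trace,
\[ \Tr\{ (\Phi^{-1} \di \Phi)^3 \} = 6\pi\iu \, \di t \wedge \Tr\{ Q B^2 \} = 12\pi \, (1 - \cos 2\pi t) \, \di t \wedge \F. \qedhere \]
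\end{proof}

\subsection{Main results}

Consider the field
\[ \phi(t,k) := \exp(2\pi\iu t P(k)), \qquad (t,k) \in S^1 \times \T. \]
Its determinant $\eu^{2\pi\iu m t}$ does not depend on $k$, and $\phi$ is equivariant if $P$ is symmetric. Hence Definition~\ref{def:WZ} applies.

\begin{theorem}[{Monaco--Tauber \cite[Thms.~2.11 and 4.1]{MT}}] \label{thm:main}
Let $P(k)$, $k \in \T$, be a smooth family of orthogonal projectors on $\C^N$.
\begin{enumerate}
\item The family has a Bloch frame on $\T$, and
\[ \exp(\iu \WZ[\phi]) = \exp\left( -\iu \oint_\T \A \right). \]
\item If the family is time-reversal symmetric, then it has a symmetric Bloch frame on $\T$, and
\[ \sqrt{\exp(\iu \WZ[\phi])} = \sqrt{\exp\left( -\iu \oint_\T \A \right)}. \]
\end{enumerate}
\end{theorem}

The theorem applies in particular to the restrictions to $\T_0$ and $\T_\pi$ of a smooth family on $\T^2$. These restrictions are symmetric when $P(-\bk) = \theta P(\bk) \theta^{-1}$, which gives \eqref{eq:intro}. The application to topological insulators then follows as in \cite{MT}.

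\begin{theorem}[{\cite[Thm.~2.12]{MT}}]
For a smooth time-reversal symmetric family of projectors on $\T^2$, the quantities \eqref{eq:delta} and \eqref{eq:K} satisfy $\mathcal{K} = (-1)^\delta$.
\end{theorem}

\begin{proof}
Orient $S^1 \times \EBZ$ by $\di t \wedge \di k_1 \wedge \di k_2$. By Lemma~\ref{lem:form}, the last factor in \eqref{eq:K} is $\exp(\frac{\iu}{2} \int_{\EBZ} \F)$. Applying Theorem~\ref{thm:main} to the other two factors gives $\mathcal{K} = \eu^{-\iu\pi\delta}$.
\end{proof}

\section{Bloch frames on the disk} \label{sec:frames}

Let $\M$ be the real vector space of all linear maps $X \colon \C^m \to \Hi$ or, in the symmetric case, of those with $\Theta(X) = X$. The columns of $X$ are the trial vectors, and the condition $\Theta(X) = X$ says that they come in Kramers pairs.

\begin{lemma}[Trial vectors] \label{lem:trial}
There is $X \in \M$ such that $P(k) X$ is injective for every $k \in \T$.
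\end{lemma}

\begin{proof}
For a unit vector $v \in \C^m$, the map $X \mapsto Xv$ sends $\M$ onto $\Hi$. Indeed, $w \in \Hi$ is the image of $|w\rangle\langle v|$. In the symmetric case it is, by \eqref{eq:Kramers}, the image of
\[ |w\rangle\langle v| + |\theta w\rangle\langle \theta_0 v|, \]
which lies in $\M$ because $\Theta$ exchanges the two terms.

Hence the map $X \mapsto P(k) X v$ on $\M$ has real rank $2m$, whatever $k$ and $v$ are. Its kernel depends on $v$ only through the line $[v] \in \C P^{m-1}$. As the rank is constant, these kernels form a smooth vector bundle
\[ \mathcal{B} := \{ (k,[v],X) \in \T \times \C P^{m-1} \times \M : P(k) X v = 0 \} \]
over $\T \times \C P^{m-1}$, whose total space has real dimension
\begin{equation} \label{eq:count}
1 + (2m - 2) + (\dim \M - 2m) = \dim \M - 1.
\end{equation}
The image of the smooth projection $\mathcal{B} \to \M$ therefore has measure zero, by the easy case of Sard's lemma. Any $X$ outside this image has the required property.
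\end{proof}

\begin{proposition}[Extended frame] \label{prop:frame}
There is a smooth map $E \colon \D \to \Hom(\C^m,\Hi)$ with $E^*E = \Id$ whose restriction to $\T$ is a Bloch frame for $P$. If $P$ is symmetric, $E$ can be chosen so that $E(\overline{z}) = \Theta(E(z))$.
\end{proposition}

\begin{proof}
Take $X$ from Lemma~\ref{lem:trial}, and a smooth function $f \colon [0,1] \to \R$ that vanishes near $0$ and has $f(1) = 1$. Set
\begin{equation} \label{eq:Y}
Y(r\eu^{\iu k}) := (1 - f(r)) \, X + f(r) \, P(k) X, \qquad E := Y \, (Y^*Y)^{-1/2}.
\end{equation}
The map $Y$ is constant near the origin, hence smooth on $\D$. Each $Y(r\eu^{\iu k})$ is injective, because $P(k) \, Y(r\eu^{\iu k}) = P(k) X$ is. So $E$ is well defined and smooth, and $E^*E = \Id$. At $r = 1$ the range of $E$ is that of $P(k)X$, which is all of $\Ran P(k)$ since both have dimension $m$. Thus $EE^* = P$ on $\T$.

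In the symmetric case, $\Theta(X) = X$ and $\Theta(P(k)) = P(-k)$ give $\Theta(Y(z)) = Y(\overline{z})$. The same holds for $E$, since $\Theta$ respects products, adjoints and powers of positive definite matrices.
\end{proof}

\section{Proof of the main result} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be as in Proposition~\ref{prop:frame}, and let $\A$ be its Berry connection, a $1$-form on all of $\D$. The projectors $Q := EE^*$ extend $P$ to $\D$, so
\[ \widetilde{\phi}(t,z) := \exp(2\pi\iu t \, Q(z)) \]
is a smooth extension of $\phi$ to $S^1 \times \D$. The Berry curvature of $Q$ is $\di\A$. Lemma~\ref{lem:form}, the orientation \eqref{eq:orient} and Stokes' formula give
\begin{equation} \label{eq:exact}
\int_{S^1 \times \D} \widetilde{\phi}^* \chi = - \int_0^1 (1 - \cos 2\pi t) \, \di t \int_\D \di\A = - \oint_\T \A.
\end{equation}
Multiplying by $\iu$ and exponentiating proves part (1).

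If $P$ is symmetric, then $E|_\T$ is a symmetric Bloch frame. Moreover $\Theta(Q(z)) = Q(\overline{z})$, so that
\[ \Theta(\widetilde{\phi}(t,z)) = \exp(-2\pi\iu t \, Q(\overline{z})) = \widetilde{\phi}(-t,\overline{z}), \]
and $\widetilde{\phi}$ is an equivariant extension. Since \eqref{eq:exact} is an equality of real numbers, we may multiply it by $\iu/2$ and exponentiate. This proves part (2).
\end{proof}

\section{Conclusions and perspectives} \label{sec:concl}

Both parts of Theorem~\ref{thm:main} come from the single identity \eqref{eq:exact}. Because the frame and the extension are built from the same matrix $X$, no multiples of $2\pi$ or $4\pi$ have to be tracked. Time reversal requires only that $X$ be taken in a real subspace. In particular, the points $k = 0, \pi$ need no separate treatment, and nothing has to be reflected, glued or smoothed. The argument does not recover the adjoint Polyakov--Wiegmann formula for general fields \cite[Thm.~3.5]{MT}, which remains a separate result.

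The count \eqref{eq:count} has no room to spare. With $\T^2$ in place of $\T$, the manifold $\mathcal{B}$ has the same dimension as $\M$, and Lemma~\ref{lem:trial} can fail. It must fail when the Chern number is nonzero or, in the symmetric case, when $\FKM = 1$, since its conclusion would produce a global (symmetric) Bloch frame. This is the breakdown of the projection method described in \cite{SV}, and it is the reason why the construction is applied to the two boundary loops of the effective Brillouin zone separately.

\end{document}
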